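\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tn}{\mathbb{T}^n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convergence without analyticity]{Wasserstein--{\L}ojasiewicz inequalities without analyticity and sharp asymptotics of the McKean--Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

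\begin{document}

\begin{abstract}
We prove a Wasserstein--{\L}ojasiewicz inequality for the McKean--Vlasov free energy that requires no smoothness of the potentials. On the flat torus it holds for every bounded confinement and every integrable even interaction. On $\R^n$ it holds for arbitrarily large perturbations of this kind of a uniformly convex model. Every solution that neither blows up nor escapes to infinity therefore converges to a single stationary state. This removes the analyticity hypothesis from a theorem of Choi, Jeong and Seo and answers their question on nonconvergent trajectories. On the torus, for potentials with one derivative, we also determine the exact rate and direction of convergence. Finally, on the real line we construct analytic, strongly confining potentials for which convergence fails.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the McKean--Vlasov equation
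\begin{equation}\label{MV}
\partial_t\rho=\Delta\rho+\nabla\cdot\big(\rho\,\nabla(V+W*\rho)\big)
\end{equation}
on $X=\Tn=\R^n/\mathbb Z^n$ or $X=\R^n$. For even $W$ it is the gradient flow, with respect to the Wasserstein distance $d_2$, of the free energy
\[
\cF(\rho)=\int\rho\log\rho+\int V\rho+\frac12\int (W*\rho)\,\rho ,
\]
which is dissipated at the rate
\begin{equation}\label{eq-I}
I(\rho)=\int|\nabla(\log\rho+V+W*\rho)|^2\rho .
\end{equation}
The dissipation forces the limit points of a solution to be stationary. When the stationary states form a continuum, it does not by itself force the solution to select one of them.

Choi, Jeong and Seo \cite{CJS} proved that this selection takes place on $\Tn$ under three hypotheses: $V$ is analytic, $W$ is analytic away from a singularity of at most Coulomb type, and $\sup_t\|\rho_t\|_{L^p}<\infty$ for some $p>\max(n/2,1)$. They asked whether non-analytic potentials can produce bounded trajectories that do not converge, as happens for gradient flows in finite dimensions. They also raised the problem of finding sharp rates with matching lower bounds.

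\medskip
\noindent\textbf{Main result.}
We show that \emph{no smoothness of the potentials is needed}. On the torus, the {\L}ojasiewicz inequality and the convergence theorem hold for all $V\in L^\infty$ and all even $W\in L^1$. Both extend to $\R^n$ under a condition that only restricts the potentials at infinity; see Theorems~\ref{thm-LS} and~\ref{thm-conv}. Theorem~\ref{thm-sharp} gives the exact asymptotics on the torus, and it needs the $L^p$ bound only along one sequence of times. Theorem~\ref{thm-counter} shows that on the whole space the condition at infinity cannot be replaced by growth and analyticity.

\medskip
\noindent\textbf{{\L}ojasiewicz inequality.}
If $f$ is real analytic near $0\in\R^N$, then by \cite{Loj} there are $\theta\in[1/2,1)$ and $c>0$ such that
\begin{equation}\label{eq-Loj}
|\nabla f(z)|\ge c\,|f(z)-f(0)|^\theta\qquad\text{near }0 .
\end{equation}
Simon \cite{Sim} extended this inequality to infinite dimensions. In \cite{CJS} his method is applied to $\Phi\mapsto\cF((\mathrm{id}+\Phi)_\#\rho_*)$. In that chart $V$ and $W$ are composed with the unknown, which is why they must be analytic. As functions of the density, however, the two potential energies are polynomials of degree one and two, whatever $V$ and $W$ are.

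\medskip
\noindent\textbf{Prior results and background.}

\smallskip
\noindent\emph{Convex and nonconvex regimes.}
The displacement convex case goes back to \cite{CMV}. Without convexity, compactness arguments give convergence to the set of stationary states, and to a single state when that set is discrete \cite{Tug,CGW}. Local rates near minimizers are obtained in \cite{MR}.

\smallskip
\noindent\emph{{\L}ojasiewicz--Simon inequalities for nonlocal energies.}
The observation that a quadratic nonlocal energy is analytic in the density, even for a non-analytic kernel, is known from nonlocal phase separation models \cite{FIP,GG,LP}. Those works concern bounded concentrations on bounded domains. Here the densities may vanish, be unbounded, and live on $\R^n$. For the two-dimensional Keller--Segel model see \cite{FLP} and the recent work \cite{CS}, where the inequality is also used to show that there are finitely many equilibrium energies.

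\smallskip
\noindent\emph{Gibbs measures and coarse graining.}
We compare $\rho$ with the Gibbs measure of its own potential, as in \cite{Chi,NWS,MR}. Our reduced energy is a local version of the coarse-grained free energy used in \cite{BBD,Mon} to study log-Sobolev inequalities.

\smallskip
\noindent\emph{Thom's gradient conjecture.}
Kurdyka, Mostowski and Parusi\'nski \cite{KMP} proved that convergent analytic gradient trajectories have a limiting direction. Choi and Hung \cite{CH} found the exact rates and treated a class of local quasilinear equations with smooth coefficients. The proof of Theorem~\ref{thm-sharp} follows their strategy, as proposed in \cite{CJS}.

\subsection{Main theorems}

We make the following assumptions.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=3em]
\item $V=V_c+V_b$ and $W=W_c+W_b$, where $V_b\in L^\infty$, $W_b\in L^1+L^\infty$, and $W_c$, $W_b$ are even.
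\item On $\Tn$ we have $V_c=W_c=0$, and we put $\omega\equiv1$. On $\R^n$ there are $\alpha,\beta\in\R$ with $\alpha+\beta>0$ such that $V_c-\frac\alpha2|x|^2$ and $U:=W_c-\frac\beta2|x|^2$ are finite convex functions, $U(0)=0$, and the weight $\omega:=1+|x|^2+U$ satisfies $\omega(2x)\le C\omega(x)$.
\end{enumerate}
No smallness is required of $V_b$ or $W_b$. Let $\cP_R$ be the set of probability densities $\rho$ with
\[
\big\||W_b|*\rho\big\|_{L^\infty}\le R,\qquad \int\omega\rho\le R .
\]
If $X=\Tn$ and $W$ is bounded, then $\cP_R$ contains every density once $R$ is large. For $\rho\in\cP_R$ define
\[
\Gamma\rho=\frac{e^{-V-W*\rho}}{\int e^{-V-W*\rho}},\qquad g_\rho=\sqrt{\rho/\Gamma\rho},\qquad I(\rho)=4\int|\nabla g_\rho|^2\,\Gamma\rho ,
\]
with $I(\rho)=\infty$ if $g_\rho\notin H^1_{loc}$. This agrees with \eqref{eq-I} for smooth data. We call $\rho$ \emph{stationary} if $\rho=\Gamma\rho$, and we write $H(\rho|\sigma)=\int\rho\log(\rho/\sigma)$.

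\begin{theorem}[Wasserstein--{\L}ojasiewicz inequality]\label{thm-LS}
Assume \textup{\textbf{(A1)}--\textbf{(A2)}} and let $R<\infty$. The set $\mathcal C_R$ of values of $\cF$ at stationary states in $\cP_R$ is finite. There are $\theta\in[1/2,1)$ and $c>0$ such that
\begin{equation}\label{eq-LS}
I(\rho)^{1/2}\ge c\,\min\big\{1,\dist(\cF(\rho),\mathcal C_R)\big\}^{\theta}
\end{equation}
for every $\rho\in\cP_R$. Moreover, each stationary $\rho_*\in\cP_R$ has a narrow neighborhood in $\cP_R$, and in particular a $d_2$-neighborhood, on which
\begin{equation}\label{eq-LSloc}
I(\rho)^{1/2}\ge c\,\min\big\{1,|\cF(\rho)-\cF(\rho_*)|\big\}^{\theta}.
\end{equation}
\end{theorem}

The inequality of \cite{CJS} is \eqref{eq-LSloc} for analytic potentials on $\Tn$, restricted to a small $W^{1,p}$-ball with $p>n$.

\begin{definition}\label{def-sol}
A \emph{solution} of \eqref{MV} is a narrowly continuous curve $(\rho_t)_{t\ge0}$ in $\bigcup_R\cP_R$ such that $\cF(\rho_0)<\infty$,
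\begin{equation}\label{eq-EDI}
\cF(\rho_t)+\int_s^tI(\rho_\tau)\,d\tau\le\cF(\rho_s)\qquad\text{for all }t>s
\end{equation}
holds for $s=0$ and for a.e.\ $s>0$, and $\partial_t\rho=\nabla\cdot(2\,\Gamma\rho\;g_\rho\nabla g_\rho)$ in the sense of distributions.
\end{definition}

Positive classical solutions on $\Tn$ are solutions in this sense. Existence for bounded measurable potentials on $\Tn$ is proved in Theorem~\ref{thm-exist}.

\begin{theorem}[global convergence]\label{thm-conv}
Assume \textup{\textbf{(A1)}--\textbf{(A2)}}. Let $\rho$ be a solution such that
\begin{equation}\label{eq-noblow}
\sup_{t\ge0}\big\||W_b|*\rho_t\big\|_{L^\infty}<\infty
\quad\text{and, if }X=\R^n,\quad \sup_{t\ge0}\Big|\int x\rho_t\Big|<\infty .
\end{equation}
Then the trajectory has finite $d_2$-length, and there are a stationary state $\rho_*$ and $\theta\in[1/2,1)$ such that, for $t\ge1$,
\[
d_2(\rho_t,\rho_*)+H(\rho_t|\rho_*)^{1/2}\le
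\begin{cases}Ce^{-ct}&\text{if }\theta=\frac12,\\ Ct^{-\frac{1-\theta}{2\theta-1}}&\text{if }\theta>\frac12.\end{cases}
\]
\end{theorem}

By H\"older's inequality, the hypotheses of \cite{CJS} imply \eqref{eq-noblow}. Whenever parabolic smoothing gives uniform $C^k$ bounds, as it does there or for smooth potentials on $\Tn$, the convergence holds in $C^\infty$ by interpolation. Theorem~\ref{thm-uncond} lists cases in which \eqref{eq-noblow} is automatic.

For the next theorem let $X=\Tn$, $V\in W^{1,\infty}$ and $W\in W^{1,1}$. The usual contraction argument for Duhamel's formula gives, for each continuous initial density, a unique maximal mild solution $\rho\in C([0,T_{\max});C(\Tn))$. If $T_{\max}<\infty$, this solution is unbounded. Its drift is bounded on compact time intervals, so by linear parabolic theory $\rho$ is positive for $t>0$ and lies locally in $L^2_tH^1_x\cap H^1_tH^{-1}_x$. The chain rule then gives \eqref{eq-EDI} with equality. The linearized operator at a stationary state $\rho_*$ is
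\[
\mathcal L\varphi=-\nabla\cdot\big(\rho_*\nabla(\varphi/\rho_*+W*\varphi)\big).
\]

\begin{theorem}[sharp asymptotics]\label{thm-sharp}
Let $V\in W^{1,\infty}(\Tn)$ and let $W\in W^{1,q}(\Tn)$ be even, where $p,q\in[1,\infty]$ and $\frac1p+\frac1q<1+\frac1n$. For every nonstationary maximal mild solution, either $\|\rho_t\|_{L^p}\to\infty$ as $t\uparrow T_{\max}\le\infty$, or $T_{\max}=\infty$ and there are a stationary state $\rho_*$ and a function $\varphi\ne0$ for which one of the following holds:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2em]
\item $e^{\gamma t}(\rho_t-\rho_*)\to\varphi$ uniformly, where $\gamma>0$ and $\mathcal L\varphi=\gamma\varphi$;
\item $t^{1/(\ell-2)}(\rho_t-\rho_*)\to\varphi$ uniformly, where $\ell\ge3$ is rational and $\mathcal L\varphi=0$.
\end{enumerate}
\end{theorem}

In particular, every convergent solution has a limiting direction. This is Thom's gradient conjecture for \eqref{MV}.

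After Theorem~\ref{thm-conv}, one might expect convergence on $\R^n$ for every confining $V$, at least when the potentials are analytic. This is false.

\begin{theorem}[nonconvergence on the line]\label{thm-counter}
There are a real analytic $V\ge x^2$ on $\R$ and a constant $\kappa>0$ such that \eqref{MV} with $W=-\kappa\cos x$ has a smooth solution which satisfies $\sup_t\int x^2\rho_t<\infty$ and has no narrow limit as $t\to\infty$.
\end{theorem}

Two cases are not treated here: convex confinement of subquadratic growth, and the analogue of Theorem~\ref{thm-sharp} on $\R^n$.

\subsection{Main idea}

The Gibbs measures $\Gamma\rho$, $\rho\in\cP_R$, satisfy a uniform classical log-Sobolev inequality. It is therefore enough to prove the {\L}ojasiewicz inequality with $I(\rho)$ replaced by
\[
h(\rho):=H(\rho|\Gamma\rho),
\]
which contains no derivatives.

The entropy is not analytic, or even finite, on a weak neighborhood of $\rho_*$, so a Lyapunov--Schmidt reduction alone does not reach such a neighborhood. The key estimate is Theorem~\ref{thm-rank}. It says that the interaction energy is a form of finite rank, up to a small multiple of the relative entropy. Fixing finitely many moments $z\in\R^N$ of $\rho$ then leaves a coercive problem. Its minimum value $f(z)$ is analytic, and
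\[
0\le\cF(\rho)-f(z)\le Ch(\rho),\qquad|\nabla f(z)|^2\le Ch(\rho).
\]
Thus \eqref{eq-Loj} for $f$ gives the inequality for $\cF$ with the same exponent.

\subsection{Examples and application}

\begin{example}[Keller--Segel and Riesz kernels]
The kernels of \cite{CJS}, which include the Keller--Segel kernels, satisfy $|\nabla W(z)|\le C|z|^{1-n}$. Hence Theorem~\ref{thm-sharp} applies to them for every $p>\max(n/2,1)$. Theorems~\ref{thm-LS} and~\ref{thm-conv} also cover the singularities $\pm|z|^{-s}$ in the whole integrable range $s<n$, beyond the Coulomb exponent $s=n-2$.
\end{example}

\begin{example}[granular media on $\R^n$]
Assumption \textbf{(A2)} holds for the double well $V=|x|^4-|x|^2$ with $W=\kappa|x|^2$ and any $\kappa\in\R$. It also holds for $V=0$ with $W=|x|^3$ or $W=|x|^4-|x|^2$. It is stable under Lipschitz perturbations of $V$ and even Lipschitz perturbations of $W$. Indeed, mollification at a large scale writes a Lipschitz function as a bounded function plus one with small Hessian.
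\end{example}

\begin{remark}[on the integrability assumption]
Theorem~\ref{thm-LS} fails if $W$ is merely a finite measure. Take $V=0$ and $W=-\delta_0$ on $\Tn$. For small $s>0$ there are $u_\pm=\pm s+s^2/3+O(s^3)$ at which $\log(1+u)-u$ takes the same value. A probability density with the two values $1+u_\pm$ is then stationary, and Taylor expansion shows that its energy is $\cF(1)-s^4/36+O(s^5)$. So the critical values accumulate.
\end{remark}

\textit{Organization of the paper:}
Section~\ref{sec-an} sets up the function spaces and proves the analyticity of the gradient map. Section~\ref{sec-fred} contains the compactness estimates, and Section~\ref{sec-LS} the local inequality. The four main theorems are proved in Section~\ref{sec-main}. Section~\ref{sec-app} treats unconditional convergence and existence.

\section{Analyticity of gradient map}\label{sec-an}

\subsection{Setting}
In Sections~\ref{sec-an}--\ref{sec-LS} we assume \textbf{(A1)}--\textbf{(A2)} and fix $R$. Constants may depend on $V$, $W$ and $R$. We write $\la f,g\ra=\int fg\,dx$. On $\Tn$, a ball means the whole torus.

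\begin{lemma}\label{lem-weight}
Let $G$ be $\omega$ or $W_c$. For every $\eps>0$,
\[
|G(x-y)-G(x)|\le\eps\,\omega(x)+C_\eps\,\omega(y).
\]
\end{lemma}
\begin{proof}
The estimate is trivial on $\Tn$. On $\R^n$ it holds for $|x|^2$, so it suffices to treat $G=\omega$. This function is even and convex, hence nondecreasing along rays. For $0<s<1$, convexity and the doubling condition give
\[
\omega(x\pm y)-\omega(x)\le s\,\omega(x\pm y/s)\le\tfrac s2\big(\omega(2x)+\omega(2y/s)\big)\le Cs\,\omega(x)+C_s\omega(y).
\]
The lower bound follows from $\omega(x-y)+\omega(x+y)\ge2\omega(x)$.
\end{proof}

We move the growth of $W$ into the confinement by setting
\[
\widetilde V=V+W_c,\qquad k(x,y)=W(x-y)-W_c(x)-W_c(y).
\]
Let $K$ and $|K|$ be the integral operators with the symmetric kernels $k$ and $|k|$. Then
\[
\cF(\rho)=\int\rho\,(\log\rho+\widetilde V)+\tfrac12\la K\rho,\rho\ra,\qquad\Gamma\rho=Z_\rho^{-1}e^{-\widetilde V-K\rho}.
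\]
By Lemma~\ref{lem-weight}, for every $R'<\infty$ and $\eps>0$,
\begin{equation}\label{eq-K}
|K|\rho\le\eps\,\omega+C_{\eps,R'}\qquad\text{for all }\rho\in\cP_{R'} .
\end{equation}
Applying this to the uniform density on a ball $B$, we get
\begin{equation}\label{eq-Kloc}
\|K\nu\|_{L^1(B)}\le\la|K|1_B,|\nu|\ra\le C_B\|\omega\nu\|_{L^1}.
\end{equation}
The function $\widetilde V$ is locally bounded. Since $\alpha+\beta>0$, there is $\lambda>0$ with $\widetilde V\ge4\lambda\omega-C$. We put $w=e^{-\lambda\omega}\le1$.

\begin{lemma}[Gibbs measures]\label{lem-gibbs}
There is $C_0$ such that every $\rho\in\cP_R$ satisfies
\[
\Gamma\rho\le C_0w^3,\qquad\cF(\rho)\ge-C_0,\qquad h(\rho)\le C_0I(\rho).
\]
On each ball, $\Gamma\rho$ has a positive lower bound independent of $\rho\in\cP_R$.
\end{lemma}
\begin{proof}
By \eqref{eq-K} with $\eps=\lambda$, we have $\widetilde V+K\rho\ge3\lambda\omega-C$, and $\widetilde V+K\rho$ is uniformly bounded on balls. This gives $|\log Z_\rho|\le C$ and the pointwise bounds. The energy bound follows from $\cF(\rho)=h(\rho)-\log Z_\rho-\frac12\la K\rho,\rho\ra$.

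The last inequality is the log-Sobolev inequality for $\Gamma\rho$. The probability measure proportional to $e^{-V_c-W_c*\rho}$ satisfies such an inequality with a constant independent of $\rho$. On $\Tn$ it is Lebesgue measure, and on $\R^n$ its potential is $(\alpha+\beta)$-convex, so the Bakry--\'Emery criterion applies. Since $V_b+W_b*\rho$ is uniformly bounded, the Holley--Stroock perturbation lemma finishes the proof. See \cite[Chapter~5]{BGL} for both results.
\end{proof}

\subsection{The gradient map}
We use the following Banach spaces of potentials and densities:
\[
E=\{\psi:\|\psi/\omega\|_{L^\infty}<\infty\},\qquad D=\{\nu:\|\nu/w^2\|_{L^\infty}<\infty\}.
\]
The pairing $\la\cdot,\cdot\ra$ is bounded on $E\times D$, and $K:D\to E$ is bounded by \eqref{eq-K}. Let $\cG$ be the set of probability densities $\sigma\le C_0w^2$. It contains $\Gamma(\cP_R)$. We fix $R'\ge R$ such that $\cG\subset\cP_{R'}$.

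The first variation of $\cF$ is $\xi(\sigma)=\log\sigma+\widetilde V+K\sigma$, which is constant when $\sigma$ is stationary. If $\sigma\in\cG$ and $\xi(\sigma)\in E$, then for $\rho\in\cP_R$ and $\nu=\rho-\sigma$ we have the exact expansion
\begin{equation}\label{eq-expand}
\cF(\rho)-\cF(\sigma)=H(\rho|\sigma)+\la\xi(\sigma),\nu\ra+\tfrac12\la K\nu,\nu\ra .
\end{equation}

\begin{lemma}[analyticity]\label{lem-an}
Let $\rho_*\in\cP_R$ be stationary. On the ball $\|\psi\|_E<\lambda$, the maps
\[
\nu(\psi)=\rho_*(e^\psi-1)\in D,\qquad\cM(\psi)=\xi(\rho_*e^\psi)-\xi(\rho_*)=\psi+K\nu(\psi)\in E
\]
are analytic, and $\rho_*e^\psi\le C_0w^2$.
\end{lemma}
\begin{proof}
We have $\rho_*\le C_0w^3$ and $\omega^jw\le j!\,\lambda^{-j}$. So the $j$-linear map $(\psi_1,\dots,\psi_j)\mapsto\rho_*\psi_1\cdots\psi_j/j!$ from $E^j$ to $D$ has norm at most $C_0\lambda^{-j}$. The last assertion follows from $e^\psi\le w^{-1}$.
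\end{proof}

\section{Fredholmness of second variation}\label{sec-fred}

The first lemma shows that $d\cM(0)\psi=\psi+K(\rho_*\psi)$ is Fredholm of index zero on $E$.

\begin{lemma}\label{lem-compact}
The operator $K:D\to E$ is compact.
\end{lemma}
\begin{proof}
The map $x\mapsto k(x,\cdot)w^2\in L^1$ is continuous. For $W_b$ this follows from the continuity of translations in $L^1$, and for the terms with $W_c$ from dominated convergence. So the functions $K\nu$ with $\|\nu\|_D\le1$ are uniformly bounded and equicontinuous on balls. On $\R^n$, \eqref{eq-K} shows that $K\nu/\omega\to0$ at infinity, uniformly in such $\nu$. The Arzel\`a--Ascoli theorem applies.
\end{proof}

We need a nonlinear version of this compactness, valid for densities that are not pointwise comparable to $\rho_*$. The first estimate below is a weighted Pinsker inequality in the spirit of \cite{BV}.

\begin{theorem}[finite rank modulo entropy]\label{thm-rank}
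There are $C<\infty$ and $e_1,\dots,e_N\in C_c^\infty(X)$ such that $e_0:=1,e_1,\dots,e_N$ are linearly independent and, for all $\rho\in\cP_{R'}$, $\sigma\in\cG$ and $\nu=\rho-\sigma$,
\begin{align}
\|\omega\nu\|_{L^1}^2&\le C\,H(\rho|\sigma),\label{eq-pinsker}\\
|\la K\nu,\nu\ra|&\le\tfrac12H(\rho|\sigma)+C\sum_{i=1}^N\la e_i,\nu\ra^2 .\label{eq-rank}
\end{align}
\end{theorem}
\begin{proof}
We may assume that $H:=H(\rho|\sigma)$ is finite.

\medskip
\noindent\textbf{(i) Splitting of $\nu$.}
For $M\ge0$ let $S=\{\rho>e^{1+M}C_0w\}$, $\nu_1=\nu1_{S^c}$ and $\nu_2=\nu1_S$. We have
\[
H=\int\big(\rho\log(\rho/\sigma)-\rho+\sigma\big),
\]
and by Taylor's formula the integrand is at least $\nu^2/(2\max(\rho,\sigma))$. On $S$ it is also at least $\rho(M+\lambda\omega)$, because $\sigma\le C_0w^2$. Therefore
\begin{equation}\label{eq-split}
\int\frac{\nu_1^2}{w}\le2e^{1+M}C_0H,\qquad\int(M+\lambda\omega)|\nu_2|\le H .
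\end{equation}
Take $M=0$. Then $\|\omega\nu_1\|_{L^1}^2\le CH$ by Cauchy--Schwarz, and $\|\omega\nu_2\|_{L^1}\le\min(R',H/\lambda)$. This proves \eqref{eq-pinsker}.

\medskip
\noindent\textbf{(ii) Approximation of the kernel.}
For an integral operator $T$, let $\|T\|_w$ be the norm of the bilinear form $\la T\nu,\nu'\ra$ on $L^2(w^{-1}dx)$. We claim that there are operators $K_j$, with symmetric kernels in the algebraic tensor product $C_c^\infty\otimes C_c^\infty$, which satisfy \eqref{eq-K} uniformly in $j$ and for which $\|K-K_j\|_w\to0$.

Let $\eta_j$ be standard even mollifiers. Let $0\le\chi_j\le1$ be smooth cutoffs equal to $1$ on $\{|x|\le j\}$, with $\chi_j=1$ on $\Tn$. Consider first the kernels
\begin{equation}\label{eq-kj}
\chi_j(x)\chi_j(y)\big[(W_b*\eta_j)(x-y)+W_c(x-y)-W_c(x)-W_c(y)\big].
\end{equation}
They satisfy \eqref{eq-K} uniformly, since $|W_b*\eta_j|*\rho\le R'$.

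Write $W_b=W_1+W_\infty$ with $W_1\in L^1$ and $W_\infty\in L^\infty$. By Young's inequality, the error coming from $W_1$ has norm at most
\[
\|W_1*\eta_j-W_1\|_{L^1}+2\|W_1\|_{L^1}\|(1-\chi_j)w^{1/2}\|_{L^\infty}\to0 .
\]
The rest of the error kernel tends to zero almost everywhere and is bounded by $C\omega(x)\omega(y)$. So it tends to zero in $L^2(w(x)w(y)\,dx\,dy)$, and this norm dominates $\|\cdot\|_w$.

Finally, \eqref{eq-kj} is continuous, symmetric and compactly supported. By the Stone--Weierstrass theorem it is uniformly within $1/j$ of a symmetric element of $C_c^\infty\otimes C_c^\infty$. This replacement preserves both properties, and the claim follows.

\medskip
\noindent\textbf{(iii) Conclusion.}
By the claim, we can fix $M$ such that $|K-K_j|\tau\le\frac1{16}(M+\lambda\omega)$ for all $j$ and all $\tau\in\cP_{R'}$. By symmetry,
\[
\la(K-K_j)\nu,\nu\ra=\la(K-K_j)\nu_1,\nu_1\ra+\la(K-K_j)(\nu+\nu_1),\nu_2\ra .
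\]
Since $|\nu+\nu_1|\le2(\rho+\sigma)$, the last term is at most $H/4$ in absolute value by \eqref{eq-split}. The other term is at most $2e^{1+M}C_0\|K-K_j\|_wH$ in absolute value, which is at most $H/4$ for a fixed large $j$. For this $j$, $\la K_j\nu,\nu\ra$ is a quadratic form in finitely many moments $\la e_i,\nu\ra$ with $e_i\in C_c^\infty$. As $\la1,\nu\ra=0$, we may discard functions until $1,e_1,\dots,e_N$ are independent.
\end{proof}

\section{{\L}ojasiewicz inequality}\label{sec-LS}

Fix a stationary state $\rho_*\in\cP_R$, and put $z(\rho)=(\la e_i,\rho-\rho_*\ra)_{i=1}^N$.

\begin{lemma}[reduced energy]\label{lem-reduce}
For small $z\in\R^N$ there are densities $\sigma_z=\rho_*e^{\psi(z)}\in\cG$, with $\psi(z)\in E$ analytic in $z$ and $\psi(0)=0$, such that $z(\sigma_z)=z$. The function $f(z)=\cF(\sigma_z)$ is analytic, and
\begin{equation}\label{eq-xi}
\xi(\sigma_z)=\mathrm{const}+\sum_{i=1}^N\partial_if(z)\,e_i .
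\end{equation}
\end{lemma}
\begin{proof}
Near the origin of $E\times\R^{N+1}$, consider the analytic map
\[
\mathcal N(\psi,b)=\Big(\cM(\psi)-\sum_{i=0}^Nb_ie_i,\ \big(\la e_i,\nu(\psi)\ra\big)_{i=0}^N\Big).
\]
By Lemma~\ref{lem-compact}, $d\mathcal N(0)$ is a compact perturbation of the identity. Let $(\psi,b)$ lie in its kernel. Then $\la e_i,\rho_*\psi\ra=0$ for $0\le i\le N$, and pairing the first component with $\rho_*\psi$ gives
\[
\int\psi^2\rho_*+\la K(\rho_*\psi),\rho_*\psi\ra=0 .
\]
For small $s$ the density $\rho=\rho_*e^{s\psi}/\int\rho_*e^{s\psi}$ lies in $\cG$, since the denominator is at least $1$ by Jensen's inequality. Apply \eqref{eq-rank} to this $\rho$ and to $\sigma=\rho_*$, divide by $s^2$, and let $s\to0$. We obtain $|\la K(\rho_*\psi),\rho_*\psi\ra|\le\frac14\int\psi^2\rho_*$. Hence $\psi=0$, and then $b=0$.

So $d\mathcal N(0)$ is an isomorphism. By the analytic inverse function theorem we may define $(\psi(z),b(z))=\mathcal N^{-1}(0,(0,z))$. By \eqref{eq-expand},
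\[
f(z)=\cF(\rho_*)+\la\psi,\sigma_z\ra+\tfrac12\la K\nu(\psi),\nu(\psi)\ra ,
\]
which is analytic. Finally, $\la\partial_i\psi,\sigma_z\ra=\la1,\partial_i\sigma_z\ra=0$ and $\la e_j,\partial_i\sigma_z\ra=\delta_{ij}$. Hence $\partial_if=\la\cM(\psi),\partial_i\sigma_z\ra=b_i$, which is \eqref{eq-xi}.
\end{proof}

\begin{theorem}[entropic {\L}ojasiewicz inequality]\label{thm-local}
There are $r>0$, $C<\infty$ and $\theta\in[1/2,1)$ such that every $\rho\in\cP_R$ with $|z(\rho)|<r$ satisfies
\[
|\cF(\rho)-\cF(\rho_*)|\le C\big(h(\rho)+h(\rho)^{1/(2\theta)}\big).
\]
\end{theorem}
\begin{proof}
Assume $h:=h(\rho)<\infty$. Put $z=z(\rho)$, $\sigma=\sigma_z$ and $\nu=\rho-\sigma$. Then $\la e_i,\nu\ra=0$ for $0\le i\le N$, so \eqref{eq-xi} and \eqref{eq-rank} give
\begin{equation}\label{eq-orth}
\la\xi(\sigma),\nu\ra=0,\qquad|\la K\nu,\nu\ra|\le\tfrac12H(\rho|\sigma).
\end{equation}
By the definitions of $\xi$ and $\Gamma$,
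\begin{equation}\label{eq-log}
\log(\sigma/\Gamma\rho)=\xi(\sigma)+K\nu+\log Z_\rho\in E .
\end{equation}
Integrating \eqref{eq-log} against $\rho=\sigma+\nu$ and using \eqref{eq-orth}, we find
\begin{equation}\label{eq-three}
h=H(\rho|\sigma)+H(\sigma|\Gamma\rho)+\la K\nu,\nu\ra\ge\tfrac12H(\rho|\sigma)+H(\sigma|\Gamma\rho).
\end{equation}
Together with \eqref{eq-expand} and \eqref{eq-orth}, this yields
\begin{equation}\label{eq-gap}
0\le\cF(\rho)-f(z)\le\tfrac54H(\rho|\sigma)\le\tfrac52h .
\end{equation}

Next we estimate $\nabla f(z)$. Let $B$ be an open ball containing the supports of $e_1,\dots,e_N$. Both $\sigma$ and $\Gamma\rho$ are uniformly positive on $B$. By Pinsker's inequality and \eqref{eq-three},
\[
\|\log(\sigma/\Gamma\rho)\|_{L^1(B)}\le C\|\sigma-\Gamma\rho\|_{L^1}\le C\sqrt h .
\]
Also $\|K\nu\|_{L^1(B)}\le C\sqrt h$ by \eqref{eq-Kloc}, \eqref{eq-pinsker} and \eqref{eq-three}. Insert these bounds and \eqref{eq-xi} into \eqref{eq-log}. Since $1,e_1,\dots,e_N$ are linearly independent in $L^1(B)$, we get $|\nabla f(z)|\le C\sqrt h$.

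For small $r$, \eqref{eq-Loj} now gives $|f(z)-f(0)|\le Ch^{1/(2\theta)}$. We conclude by adding \eqref{eq-gap}.
\end{proof}

\section{Proofs of main theorems}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-LS}}

\begin{lemma}\label{lem-PS}
If $\rho_j\in\cP_R$ and $h(\rho_j)\to0$, then a subsequence converges in $L^1$ to a stationary state in $\cP_R$.
\end{lemma}
\begin{proof}
Let $\gamma_j=\Gamma\rho_j\in\cG$. By \eqref{eq-pinsker} we have $\|\omega(\rho_j-\gamma_j)\|_{L^1}\to0$, so $K(\rho_j-\gamma_j)\to0$ in $L^1_{loc}$ by \eqref{eq-Kloc}. Along a subsequence, $\gamma_j/w^2$ converges weakly-$*$ in $L^\infty$ to $\rho_*/w^2$ for some $\rho_*\in\cG$. Then $K\gamma_j\to K\rho_*$ pointwise, so $K\rho_j\to K\rho_*$ almost everywhere along a further subsequence. By \eqref{eq-K} and dominated convergence, $\gamma_j\to\Gamma\rho_*$ in $L^1$. Thus $\rho_*=\Gamma\rho_*$ and $\rho_j\to\rho_*$ in $L^1$. Fatou's lemma gives $\rho_*\in\cP_R$.
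\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-LS}]
By Lemma~\ref{lem-PS}, the stationary states in $\cP_R$ form a compact set. Cover it by finitely many of the narrowly open neighborhoods from Theorem~\ref{thm-local}, and let $\theta$ be the largest of their exponents. By that theorem, all stationary states in one neighborhood have the same energy. So $\mathcal C_R$ is finite. Since $h\le C_0I$, the same theorem gives \eqref{eq-LSloc}, and hence \eqref{eq-LS}, on each neighborhood. On the rest of $\cP_R$, Lemma~\ref{lem-PS} shows that $h$ has a positive lower bound. So \eqref{eq-LS} holds there after decreasing $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-conv}}

For a solution $\rho$, let $\mathcal T$ be the set of times $s$ for which \eqref{eq-EDI} holds, and let $\cF_\infty=\inf_{s\in\mathcal T}\cF(\rho_s)$. When $\cF_\infty$ is finite, put
\[
\zeta(t)=\inf\{\cF(\rho_s):s\in\mathcal T,\ s\le t\}-\cF_\infty .
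\]
Then $\zeta$ decreases to $0$, and $\cF(\rho_t)-\cF_\infty\le\zeta(t)$ with equality on $\mathcal T$. Moreover, $\zeta'\le-I(\rho_t)$ almost everywhere.

\begin{lemma}[length estimate]\label{lem-length}
Suppose $\cF_\infty>-\infty$. For each $R$ there is a time $t_R$ with the following property. If $t_R\le t_1<t_2$ and \eqref{eq-LS} holds for $\rho_t$ on $[t_1,t_2]$, then $\zeta'\le-c^2\zeta^{2\theta}$ almost everywhere on this interval, and
\[
d_2(\rho_{t_1},\rho_{t_2})\le\int_{t_1}^{t_2}I(\rho_t)^{1/2}dt\le\frac{\zeta(t_1)^{1-\theta}}{c(1-\theta)} .
\]
\end{lemma}
\begin{proof}
The curve solves a continuity equation whose velocity has $L^2(\rho_t)$-norm at most $I(\rho_t)^{1/2}$. This gives the first inequality, on any time interval \cite[Theorem~8.3.1]{AGS}.

Since $\mathcal C_R$ is finite, $\dist(y,\mathcal C_R)\ge|y-\cF_\infty|$ for $y$ close to $\cF_\infty$. So if $t_R$ is large, then $I^{1/2}\ge c\zeta^\theta$ almost everywhere on $[t_1,t_2]$. This gives the differential inequality, and also $-(\zeta^{1-\theta})'\ge c(1-\theta)I^{1/2}$ where $\zeta>0$. Once $\zeta$ vanishes, $I=0$ almost everywhere. We integrate, using that $\zeta^{1-\theta}$ is monotone.
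\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv}]
We first show that the trajectory stays in some $\cP_R$. On $\Tn$ this is the hypothesis. On $\R^n$ let $\bar x=\int x\rho$ and $S=\int|x-\bar x|^2\rho$. We use $V_c\ge\frac\alpha2|x|^2-C(1+|x|)$, the bound $\int\rho\log\rho\ge-\eps S-C_\eps$, and Jensen's inequality $U*\rho\ge U(\cdot-\bar x)$. They give
\begin{equation}\label{eq-coercive}
\cF(\rho)\ge c\int\omega(x-\bar x)\rho+\frac\alpha2|\bar x|^2-C(1+|\bar x|)-\frac12\big\||W_b|*\rho\big\|_{L^\infty}.
\end{equation}
Since $\cF(\rho_t)\le\cF(\rho_0)$, \eqref{eq-noblow} and Lemma~\ref{lem-weight} show that $\int\omega\rho_t$ is bounded.

By Lemma~\ref{lem-gibbs}, $\cF_\infty$ is finite. By Lemma~\ref{lem-length}, the trajectory has finite length and a $d_2$-limit $\rho_*$, with $d_2(\rho_t,\rho_*)\le C\zeta(t)^{1-\theta}$ for large $t$. Choose $t_j\in\mathcal T$ with $t_j\to\infty$ and $I(\rho_{t_j})\to0$. Along this sequence, Lemma~\ref{lem-PS} shows that $\rho_*$ is a stationary state in $\cP_R$, and Theorem~\ref{thm-local} shows that $\cF_\infty=\cF(\rho_*)$.

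The $e_i$ are Lipschitz, so \eqref{eq-expand} and \eqref{eq-rank} with $\sigma=\rho_*$ give, for all $t$,
\[
\tfrac34H(\rho_t|\rho_*)\le\zeta(t)+Cd_2(\rho_t,\rho_*)^2 .
\]
Finally, $\zeta'\le-c^2\zeta^{2\theta}$ implies $\zeta\le Ce^{-c^2t}$ if $\theta=\frac12$, and $\zeta\le Ct^{-1/(2\theta-1)}$ otherwise. The stated rates follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}

We need a smoothing estimate and a finite-dimensional lemma.

\begin{lemma}[smoothing estimate]\label{lem-smooth}
In the setting of Theorem~\ref{thm-sharp}, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item For each $M$ there are $\tau,M'>0$ such that $\|\rho_t\|_{L^p}\le M$ implies $T_{\max}>t+\tau$ and $\rho\le M'$ on $[t+\tau/2,t+\tau]$.
\item If $\rho\le M$ on $[t-\tau,t]$, then $\|\rho_t\|_{C^{1/2}}\le C(M,\tau)$.
\item If $\rho$ is global and bounded, and $\rho_*$ is stationary, then $\|\rho_{t+1}-\rho_*\|_{C^{1/2}}\le C\|\rho_t-\rho_*\|_{L^1}$.
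\end{enumerate}
\end{lemma}
\begin{proof}
We use Duhamel's formula with the drift $b=\nabla V+\nabla W*\rho$. For $s\le1$ and $r_1\le r_2$,
\[
\|\nabla e^{s\Delta}\|_{L^{r_1}\to L^{r_2}}\le Cs^{-\frac12-\frac n2(\frac1{r_1}-\frac1{r_2})},\qquad\|\nabla e^{s\Delta}\|_{L^\infty\to C^{1/2}}\le Cs^{-3/4}.
\]
The second bound gives (b).

For (a) we may decrease $p$ so that $p\le q'$, the exponent conjugate to $q$. Then $\kappa:=\frac n2(\frac1p-\frac1{q'})\in[0,\frac12)$. For $\tau\le1$ let
\[
m(\tau)=\sup_{0<s\le\tau}\big(\|\rho_{t+s}\|_{L^p}+s^{n/2p}\|\rho_{t+s}\|_{L^\infty}\big)\ge1 .
\]
H\"older's inequality and interpolation give $\|b_{t+s}\|_{L^\infty}\le Cm(\tau)s^{-\kappa}$. Apply Duhamel's formula in $L^p$ on $[t,t+s]$ and in $L^\infty$ on $[t+s/2,t+s]$. The result is
\[
m(\tau)\le CM+C\tau^{1/2-\kappa}m(\tau)^2,
\]
where we may assume $C\ge2$. The function $m$ is continuous and $m(0+)\le2M$. Hence $m\le2CM$ for a time that depends only on $M$, which proves (a).

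For (c), the difference $d=\rho-\rho_*$ solves $\partial_td=\Delta d+\nabla\cdot J$ with $J=d\,b+\rho_*\nabla W*d$. We have $\|J\|_{L^r}\le C\|d\|_{L^r}$ for all $r$, so the singular Gronwall lemma propagates each $L^r$ norm over unit time. Duhamel's formula then passes from $L^{r_1}$ to $L^{r_2}$ whenever $\frac1{r_1}-\frac1{r_2}<\frac1n$, and from $L^\infty$ to $C^{1/2}$. Finitely many steps give (c).
\end{proof}

The next lemma is a version of the finite-dimensional result of \cite{CH}, which builds on \cite{KMP}. We include a proof, along the lines of those papers, of the form we need.

\begin{lemma}[perturbed gradient flow]\label{lem-thom}
Let $f$ be analytic near $0\in\R^N$ with $f(z)=O(|z|^3)$. Let $z(t)\neq0$ be a locally Lipschitz curve which tends to $0$ and satisfies
\[
|\dot z+\nabla f(z)|\le C|z|\,|\nabla f(z)| .
\]
Then $t^{1/(\ell-2)}z(t)$ has a nonzero limit for some rational $\ell\ge3$.
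\end{lemma}
\begin{proof}
By Gronwall's lemma $\nabla f(z(t))\ne0$, since otherwise $z$ would become constant. So for large $t$, $f(z(t))$ decreases strictly to $0$. Write $r=|z|$. By \eqref{eq-Loj} and the argument of Lemma~\ref{lem-length},
\begin{equation}\label{eq-rf}
r\le Cf^{1-\theta}\qquad\text{along the curve.}
\end{equation}
On $\{f>0\}$ let $\Lambda=r|\nabla f|/f$, and let $\phi\in[0,\pi]$ be the angle between $z$ and $\nabla f$. Put $M=2+(1-\theta)^{-1}$, and let $\Omega$ be the part of $\{f>0,\ \Lambda\le M\}$ in a small ball about $0$.

\medskip
\noindent\textbf{(i) The structure of $\Omega$.}
We use standard properties of globally subanalytic sets and functions \cite{DM}: curve selection, definable choice, and Puiseux expansions in one variable. A subanalytic arc in $\Omega$ that tends to $0$ can be written as $r\hat z(r)$, with $|\hat z|=1$ and $r\hat z'=O(r^{\delta'})$ for some $\delta'>0$. Along such an arc,
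\begin{equation}\label{eq-arc}
r\frac d{dr}\log f=\Lambda\cos\phi+O(r^{\delta'}\sin\phi).
\end{equation}
Also $f\sim ar^l$ with $a>0$ and rational $l\ge3$, so $\Lambda\cos\phi\to l$.

By curve selection, the set $\mathcal E$ of limit values at $0$ of $\Lambda\cos\phi$ on $\Omega$ consists of rational numbers $l\ge3$. It is subanalytic, hence finite. The supremum of $\dist(\Lambda\cos\phi,\mathcal E)$ over $\Omega\cap\{|z|=r\}$ is a subanalytic function of $r$ that tends to $0$. So, after shrinking the ball, there is a rational $\delta\in(0,1)$ such that $\Omega$ is the disjoint union of the sets
\[
\Omega_l=\{z\in\Omega:|\Lambda\cos\phi-l|\le r^\delta\},\qquad l\in\mathcal E .
\]
By curve selection again, $C^{-1}\le f/r^l\le C$ on $\Omega_l$ near $0$. Note also that $\Lambda\ge2$ on $\{f>0\}$ near $0$.

\medskip
\noindent\textbf{(ii) The exponent $\ell$.}
Reparametrize $z(t)$ by $d\tau=r^{-1}|\nabla f|\,dt$, and let primes now denote $\tau$-derivatives. Then
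\begin{equation}\label{eq-tau}
\begin{gathered}
(\log r)'=-\cos\phi+O(r),\qquad(\log f)'=-\Lambda(1+O(r)),\\
|(z/r)'|\le\sin\phi+O(r).
\end{gathered}
\end{equation}
Hence $\tau\to\infty$, and $r\le Ce^{-c\tau}$ by \eqref{eq-rf}. Let
\[
\mu=\frac{\log f}{\log r}\le M-2+o(1),\qquad u_s=\log\frac f{r^s}=(\mu-s)\log r\quad(0\le s\le M-1).
\]
At late times when $z\notin\Omega$, we have $u_s'\le-\frac12$. When $z\in\Omega$, $\mu$ is within $o(1)$ of $\mathcal E$. So for $s\notin\mathcal E$, the function $u_s$ is strictly decreasing near each of its late zeros, and $\mu-s$ eventually has a fixed sign. Therefore $\mu$ converges to some $\ell\le M-2$.

It follows that $u_{M-1}\to+\infty$, so the curve visits $\Omega$ at arbitrarily late times. Hence $\ell\in\mathcal E$, and all late visits lie in $\Omega_\ell$.

Put $u=u_\ell$. Let $\Theta=\sin\phi$ when $z\in\Omega$, and $\Theta=1$ otherwise. In $\Omega_\ell$ we have $u'=-\Lambda\sin^2\phi+O(r^\delta)$. So $u'\le-\frac12\Theta^2+Ce^{-c\tau}$ at all late times. Since $u$ is bounded on $\Omega_\ell$, it has a finite limit $u_\infty$. With $P=f/r^\ell-e^{u_\infty}$, we obtain
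\begin{equation}\label{eq-Theta}
\int_\tau^\infty\Theta^2\le C\big(|P|+e^{-c\tau}\big).
\end{equation}

\medskip
\noindent\textbf{(iii) Integrability of $\Theta$.}
Let $S=\{z\in\Omega_\ell:|P|\ge r^{\delta/2}\}$. We claim that there is $\vartheta\in[\frac12,1)$ such that $\sin\phi\ge c|P|^\vartheta$ at all points of $S$ where $|P|$ is small.

We may assume that $|P|$ takes all small positive values on $S$. Choose a subanalytic arc $s\mapsto z_s\in S$ with $|P(z_s)|=s$, at which $\sin\phi$ is within $s$ of its infimum over $S\cap\{|P|=s\}$. This arc tends to $0$, and along it $|P|\sim ar^\eta$ with $a>0$ and $0<\eta\le\delta/2$. By \eqref{eq-arc},
\[
\eta|P|\sim\Big|r\frac{dP}{dr}\Big|\le C\big(r^\delta+r^{\delta'}\sin\phi\big).
\]
Thus $\sin\phi\ge cs^{1-\delta'/\eta}$ along the arc, and the claim follows.

After decreasing $c$, the claim gives $|P|^\vartheta\le C(\Theta+e^{-c\tau})$ along our curve. Let $Y(\tau)=\int_\tau^\infty(\Theta^2+e^{-cs})\,ds$. By \eqref{eq-Theta}, $Y^\vartheta\le C(-Y')^{1/2}$. Hence
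\[
\Theta\le(-Y')^{1/2}\le-CY^{-\vartheta}Y' ,
\]
and $\Theta$ is integrable.

\medskip
\noindent\textbf{(iv) Conclusion.}
We have $\sin\phi\le\Theta$ and $1-\cos\phi\le2\Theta$. By \eqref{eq-tau}, $z/r$ converges and $re^\tau$ has a positive limit. Moreover $\Lambda^{-1}=\ell^{-1}+O(\Theta+r^\delta)$, and this error is integrable. Integrating $dt/d\tau=r^{2-\ell}e^{-u}\Lambda^{-1}$ shows that $t\,r^{\ell-2}$ has a positive limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Suppose that $\|\rho_{t_j}\|_{L^p}\le M$ for some sequence $t_j\uparrow T_{\max}$.

\medskip
\noindent\textbf{(i) Boundedness and convergence.}
By Lemma~\ref{lem-smooth}(a), $T_{\max}=\infty$ and $\rho\le M'$ on $[s_j-\tau/2,s_j]$, where $s_j=t_j+\tau$. In particular $\cF_\infty$ is finite.

Suppose that $\rho$ is unbounded, and let $s_j'$ be the first time after $s_j$ at which $\|\rho\|_{L^\infty}=M'+1$. On $[s_j,s_j']$ the solution lies in a set $\cP_R$ independent of $j$. So $d_2(\rho_{s_j},\rho_{s_j'})\to0$ by Lemma~\ref{lem-length}. Both sequences are bounded in $C^{1/2}$ by Lemma~\ref{lem-smooth}(b), so their difference tends to $0$ uniformly. This contradicts the choice of $s_j'$.

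Thus $\rho$ is bounded. By Theorem~\ref{thm-conv} and Lemma~\ref{lem-smooth}(c), it converges uniformly to a stationary state $\rho_*$, which is positive and Lipschitz.

\medskip
\noindent\textbf{(ii) The equation near $\rho_*$.}
Write $\rho=\rho_*(1+u)$ and $\eps(t)=\|u(t)\|_{L^\infty}$, so that $\eps(t)\to0$. Let $\sV$ be the space of mean-zero functions in $L^2(\rho_*)$, and let $P_0$ be the orthogonal projection onto it. Define
\begin{gather*}
Au=-\rho_*^{-1}\nabla\cdot(\rho_*\nabla u),\qquad Bu=P_0\big(W*(\rho_*u)\big),\\
Q(u,v)=\rho_*^{-1}\nabla\cdot(\rho_*u\nabla Bv).
\end{gather*}
Let $\sH$ be the completion of $\sV$ for the norm $\|u\|_\sH^2=(A^{-1}u,u)_\sV$. Then \eqref{MV} reads
\[
\dot u+Lu=Q(u,u),\qquad L=A(1+B),
\]
and $\mathcal L(\rho_*u)=\rho_*Lu$. For any vector field $Y$ we have $\|\rho_*^{-1}\nabla\cdot(\rho_*Y)\|_\sH\le\|Y\|_{L^2(\rho_*)}$. Since $\nabla W\in L^1$, this gives
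\begin{equation}\label{eq-Q}
\|Q(u,v)\|_\sH+\|Q(v,u)\|_\sH\le C\|u\|_{L^\infty}\|v\|_\sV .
\end{equation}
Likewise $|(Bu,u)_\sV|\le C\|u\|_\sV\|u\|_\sH$. Hence $L$ is the self-adjoint operator on $\sH$ associated with the closed form $((1+B)u,v)_\sV$. It has compact resolvent, and for some $b>0$ the quantity $((L+b)u,u)_\sH$ is comparable to $\|u\|_\sV^2$.

Let $\Pi$ be the $\sH$-orthogonal projection onto $\mathcal K=\ker L=\ker(1+B)$, and write $|\cdot|$ for the $\sH$-norm on $\mathcal K$. Since $W\in L^r$ for some $r>1$, iterating Young's inequality shows that $\mathcal K\subset L^\infty$. Elliptic regularity then gives $A^{-1}\mathcal K\subset L^\infty$.

\medskip
\noindent\textbf{(iii) Reduction to the kernel.}
Near the origin of $(\sV\cap L^\infty)\times\mathcal K$, the map
\[
(\Psi,G)\mapsto\big(P_0\log(1+\Psi)+B\Psi-A^{-1}G,\ \Pi\Psi\big)
\]
is analytic. Its derivative at $0$ is a compact perturbation of the identity. This derivative is injective: pairing $(1+B)\Psi=A^{-1}G$ with $G$ in $\sV$ gives $G=0$, and then $\Psi=\Pi\Psi=0$.

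Let $(\Psi(z),G(z))$ be the preimage of $(0,z)$, for small $z\in\mathcal K$. It is analytic in $z$, with $\Psi(z)=z+O(|z|^2)$ and $G(z)=O(|z|^2)$. The analytic function $f(z)=\cF(\rho_*(1+\Psi(z)))-\cF(\rho_*)$ satisfies $df=(G,d\Psi)_\sH=(G,dz)_\sH$. So $G=\nabla f$. Moreover, the equation for $\Psi$ gives
\[
L\Psi-Q(\Psi,\Psi)=G-\rho_*^{-1}\nabla\cdot(\rho_*\Psi\nabla A^{-1}G),
\]
and the last term has $\sH$-norm at most $C|z||G|$.

For large $t$, put
\[
z=\Pi u,\qquad v=u-\Psi(z),\qquad a=|z|\,|\nabla f(z)|,\qquad y=\|v\|_\sV .
\]
Then $\Pi v=0$. Since $Q(u,u)-Q(\Psi,\Psi)=Q(u,v)+Q(v,\Psi)$, \eqref{eq-Q} gives $\|\dot u+\nabla f(z)+Lv\|_\sH\le C(a+\eps y)$. We apply $\Pi$, and then use $\dot v=\dot u-d\Psi(z)\dot z$, to obtain
\begin{equation}\label{eq-system}
|\dot z+\nabla f(z)|+\|\dot v+Lv\|_\sH\le C(a+\eps y).
\end{equation}
As $|z|\le C\eps$, it also follows that
\begin{equation}\label{eq-adot}
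|\dot a|\le C|z|^2|\dot z|\le C\eps\,(a+y).
\end{equation}

\medskip
\noindent\textbf{(iv) The transversal part.}
Choose $c>0$ such that $L$ has no nonzero eigenvalue in $(-3c,3c)$, and fix a large time $T$. Apply Duhamel's formula to the bounded function $v$, forward from $T$ on the positive spectrum and backward from $+\infty$ on the negative spectrum. For $t\ge T$ this yields
\[
y(t)\le Ce^{-c(t-T)}+C\int_T^\infty|t-s|^{-1/2}e^{-2c|t-s|}(a+\eps y)(s)\,ds .
\]
Fix $t_0\ge T$. Write $[y]=\sup_{t\ge T}e^{-c|t-t_0|}y(t)$, define $[a]$ in the same way, and let $\bar\eps=\sup_{t\ge T}\eps(t)$. The last estimate and \eqref{eq-adot} imply
\[
[y]\le Ce^{-c(t_0-T)}+C[a]+C\bar\eps\,[y],\qquad[a]\le a(t_0)+C\bar\eps\,([a]+[y]),
\]
with $C$ independent of $T$ and $t_0$. For $T$ large we can absorb the terms with $\bar\eps$. Since $y(t_0)\le[y]$, we conclude that
\begin{equation}\label{eq-y}
y(t)\le C\big(a(t)+e^{-ct}\big)\qquad\text{for }t\ge T .
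\end{equation}
By \eqref{eq-adot} and \eqref{eq-y}, at late times $e^{ct}a$ is increasing whenever it exceeds $1/2$. So either $a\ge e^{-ct}$ for all large $t$, or $a<e^{-ct}$ for all large $t$.

\medskip
\noindent\textbf{(v) Slow decay.}
In the first case $z\neq0$, and \eqref{eq-system} and \eqref{eq-y} give $|\dot z+\nabla f(z)|\le C|z||\nabla f(z)|$ and $\|u-z\|_\sV\le C|z|^2$. By Lemma~\ref{lem-thom}, $t^{1/(\ell-2)}u$ converges in $\sV$ to a nonzero element of $\mathcal K$. It is bounded in $C^{1/2}$ by Lemma~\ref{lem-smooth}(c), so the convergence is uniform. This is alternative (2).

\medskip
\noindent\textbf{(vi) Fast decay.}
In the second case $|\nabla f(z)|^2\le Ca\le Ce^{-ct}$. So $\dot z$, $z$ and $y$ decay exponentially. By Lemma~\ref{lem-smooth}(c), $\eps(t)\le Ce^{-2c_1t}$ for some $c_1>0$.

We use the Dirichlet quotient $\mathsf q=((L+b)u,u)_\sH/\|u\|_\sH^2$, as in \cite{FS}. Start at a positive time at which $u\ne0$. As long as $u\neq0$, with $u^\perp=(L+b-\mathsf q)u$,
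\[
\dot{\mathsf q}=\frac{2(u^\perp,Q(u,u)-u^\perp)_\sH}{\|u\|_\sH^2}\le\frac{\|Q(u,u)\|_\sH^2}{2\|u\|_\sH^2}\le C\eps^2\mathsf q .
\]
So $\mathsf q$ is bounded, that is, $\|u\|_\sV\le C\|u\|_\sH$. Consequently $\frac d{dt}\log\|u\|_\sH\ge-C$. Hence $u$ never vanishes, and
\[
\gamma:=\sup\{s:\|u\|_\sH=O(e^{-st})\}\in(0,\infty).
\]
By \eqref{eq-Q}, $\|Q(u,u)\|_\sH=O(e^{-(\gamma+c_1)t})$. Duhamel's formula in the eigenspaces of $L$ now gives
\[
u=\sum_{\mu\le\gamma}e^{-\mu t}\psi_\mu+O(e^{-\gamma't})\quad\text{in }\sH
\]
for some $\gamma'>\gamma$, where the sum is finite and $L\psi_\mu=\mu\psi_\mu$. The definition of $\gamma$ forces $\psi_\mu=0$ for $\mu<\gamma$, and $\psi_\gamma\ne0$. Finally, $e^{\gamma t}u$ is bounded in $\sV$, hence in $C^{1/2}$, so it converges uniformly. This is alternative (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm-counter}}

We arrange for the stationary states to be parametrized as in the Kuramoto model, where they contain a circle. We then hold small amounts of mass in distant wells for very long times. Each trapped mass in turn selects a different phase on the circle.

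\begin{proof}[Proof of Theorem \ref{thm-counter}]
\textbf{(i) The potential.}
Let $x_k=k\pi/2$. Let $\eta\ge0$ be continuous, equal to $1$ on $\{0.2\le|x|\le0.3\}$, and supported in $\{0.1\le|x|\le0.4\}$. For heights $B_k\ge k$ to be chosen, put
\[
V_0(x)=x^2+\sum_{k\ge1}B_k\,\eta(x-x_k),\qquad m_0(x)=\frac{e^{-V_0(x)}}{2\pi\sum_{j\in\mathbb Z}e^{-V_0(x+2\pi j)}} .
\]
Below, constants without a subscript $k$ do not depend on the heights. Since $V_0\ge x^2$, with equality for $x\le0$, the function $m_0$ is comparable to $e^{-V_0}$.

The continuous function $\Phi_0(x)=\sum_{j\ge1}m_0(x-2\pi j)$ satisfies $\Phi_0(x+2\pi)-\Phi_0(x)=m_0(x)$. Carleman's theorem \cite{Car} states that a continuous function on $\R$ can be approximated by an entire function to within any positive continuous error. So there is a real analytic $\Phi$ with
\[
|\Phi-\Phi_0|(x)\le\tfrac14\min\{m_0(x),m_0(x-2\pi)\}.
\]
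Put $m(x)=\Phi(x+2\pi)-\Phi(x)$. Then $m_0/2\le m\le3m_0/2$, and by telescoping
\begin{equation}\label{eq-periodize}
\sum_{j\in\mathbb Z}m(x+2\pi j)=\frac1{2\pi}.
\end{equation}
Let $V=-\log m$. It is analytic and $V\ge x^2-C$. Adding a constant does not change \eqref{MV}, so this bound suffices. With $W=-\kappa\cos x$ and $a=\int e^{ix}\rho=|a|e^{i\vartheta}$, we have
\[
\cF(\rho)=H(\rho|m)-\frac\kappa2|a|^2,\qquad\Gamma\rho\propto m\,e^{\kappa|a|\cos(x-\vartheta)} .
\]
By the definition of $\vartheta$ and by \eqref{eq-periodize}, every density $\rho$ satisfies
\begin{equation}\label{eq-torque}
\int\sin(x-\vartheta)\,\rho=0=\int\sin(x-\vartheta)\,\Gamma\rho .
\end{equation}

\medskip
\noindent\textbf{(ii) The solution.}
Let $\sigma$ be a smooth density supported in $(-0.1,0.1)$. Put $\eps_k=e^{-2x_k^2/3}$ for $k\ge1$, put $\eps_0=1-\sum_{k\ge1}\eps_k>0.8$, and let
\[
\rho_0=\sum_{k\ge0}\eps_k\,\sigma(\cdot-x_k).
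\]
Then $|a(0)|\ge\frac12$. Since $V_0=x^2$ on the support of $\rho_0$, we have $H(\rho_0|m)\le\int\rho_0^2/m\le\bar C$ for a constant $\bar C$. Fix $\kappa=16\bar C$.

The function $u=\rho/m$ must solve $m\,\partial_tu=\partial_x(m(\partial_xu+u\,W'*\rho))$. Here the coefficient $W'*\rho$ is bounded by $\kappa$ and depends linearly on $a(t)$. Lions' theorem and a contraction argument for $a$ give a global nonnegative solution
\[
u\in C([0,\infty);L^2(m))\cap L^2_{loc}([0,\infty);H^1(m))
\]
of unit mass, which is smooth by interior regularity. Testing with $\log(u+\delta)$ and with $W*\rho$, and letting $\delta\downarrow0$, gives \eqref{eq-EDI} with equality.

Since $\cF(\rho_0)\le-\kappa/16$, we get $|a(t)|^2\ge1/8$ and $H(\rho_t|m)+\int_0^tI\le\kappa/2$. The entropy inequality $\frac12\int V_0\rho\le H(\rho|m)+\log\int e^{V_0/2}m$ then gives
\begin{equation}\label{eq-V0}
\int V_0\,\rho_t\le C\qquad\text{for all }t\ge0 .
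\end{equation}
In particular, the second moments are bounded.

\medskip
\noindent\textbf{(iii) The trapped mass.}
Choose $t_k\in[B_k^{1/2},2B_k^{1/2}]$ with $I(\rho_{t_k})\le CB_k^{-1/2}$. By \eqref{eq-V0}, the barrier $\{0.2\le|x-x_k|\le0.3\}$ always carries mass at most $C/B_k$. If $|\chi'|\le10$ and $\chi'$ is supported in this barrier, the equation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq-leak}
\Big|\int\chi\,(\rho_{t_k}-\rho_0)\Big|\le CB_k^{-1/2}\int_0^{t_k}I^{1/2}\le CB_k^{-1/4}.
\end{equation}

Let $D_k=[-1/\eps_k,x_k-0.4]$ and $J_k=[x_k-0.4,x_k+0.4]$. On $D_k$, the density $\Gamma\rho_{t_k}$ has a positive lower bound that depends only on $k$ and $B_1,\dots,B_{k-1}$. So the oscillation of $g_{\rho_{t_k}}$ on $D_k$ is at most $C_kB_k^{-1/4}$, where $C_k\ge1$ has the same dependence. Also $g_{\rho_{t_k}}\le C$ at some point of $[-1,0]$. After enlarging $C_k$, there is therefore $b_k\in[0,C]$ with
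\[
\int_{D_k}|\rho_{t_k}-b_k\Gamma\rho_{t_k}|\le C_kB_k^{-1/4}.
\]
We choose the heights inductively so that $C_kB_k^{-1/4}\le\eps_k/k$.

By \eqref{eq-leak}, $\rho_{t_k}$ has mass at least $\eps_k(1-o(1))$ in $J_k$, and mass $o(\eps_k)$ to the right of $J_k$. By \eqref{eq-V0}, its mass to the left of $D_k$ is $O(\eps_k^2)$. Since $\Gamma\rho\le Ce^{-x^2}$, the mass of $\Gamma\rho_{t_k}$ outside $D_k$ is $o(\eps_k)$.

\medskip
\noindent\textbf{(iv) Nonconvergence.}
Subtract $b_k$ times the second identity in \eqref{eq-torque} from the first. The estimates of step (iii) give $\int_{J_k}\sin(x-\vartheta(t_k))\rho_{t_k}=o(\eps_k)$. Hence
\[
|\sin(k\pi/2-\vartheta(t_k))|\le0.4+o(1).
\]
If $\rho_t$ converged narrowly, then $a(t)$ would converge to a nonzero limit, with some phase $\vartheta_\infty$. Taking $k$ even and $k$ odd, we would get $|\sin\vartheta_\infty|\le0.4$ and $|\cos\vartheta_\infty|\le0.4$. This is impossible.
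\end{proof}

\section{Application}\label{sec-app}

In many cases the energy alone gives \eqref{eq-noblow}.

\begin{theorem}[unconditional convergence]\label{thm-uncond}
Assume \textup{\textbf{(A1)}--\textbf{(A2)}}. The conclusion of Theorem~\ref{thm-conv} holds for every solution in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $X=\Tn$, and $e^{s|W|}$ and $e^{-bW/2}$ are integrable for some $s>0$ and $b>1$;
\item $X=\R^n$, $W_b\in L^\infty$, and $\alpha>0$;
\item $X=\R^n$, $W_b\in L^\infty$, $V_c=0$, and $V$ is $\mathbb Z^n$-periodic, for instance $V=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), write $\mathcal U=\int\rho\log\rho$ and recall that $\int\psi\rho\le\mathcal U+\log\int e^\psi$. The choice $\psi=-\frac b2W(x-\cdot)$ gives $\cF\ge(1-1/b)\,\mathcal U-C$, so $\mathcal U$ is bounded along the flow. The choice $\psi=s|W|(x-\cdot)$ then bounds $|W|*\rho_t$.

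For (b), the barycenter is bounded by \eqref{eq-coercive}.

For (c), translate each $\rho_t$ by an integer vector so that its barycenter lies in $[0,1)^n$. This changes neither $\cF$ nor $I$. By \eqref{eq-coercive}, the translates lie in a fixed $\cP_R$. So $\cF_\infty$ is finite and \eqref{eq-LS} holds for $\rho_t$ itself. By Lemma~\ref{lem-length} the trajectory has finite length, and hence its barycenter is bounded.
\end{proof}

Case (a) contains all bounded potentials. It also contains the logarithmic gas $W=\chi\log|z|+O(1)$ in the whole subcritical range $\chi<2n$.

Finally, we show that solutions exist when the potentials have no derivatives at all.

\begin{theorem}[rough potentials]\label{thm-exist}
Let $V,W\in L^\infty(\Tn)$ with $W$ even. Every density $\rho_0$ of finite entropy is the initial value of a solution, and every such solution converges to a stationary state.
\end{theorem}
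\begin{proof}
By Theorem~\ref{thm-uncond}(a), only existence remains. Regularize $V$, $W$ and $\rho_0$ by the heat kernel at time $1/j$. Let $\rho^j$ be the global classical solutions, $\cF^j$ the corresponding energies, and $\phi^j=V^j+W^j*\rho^j$. The $\phi^j$ are uniformly bounded, and $\cF^j(\rho^j_0)\to\cF(\rho_0)$.

The energy identity bounds the entropies uniformly, and it bounds $g^j=(\rho^je^{\phi^j})^{1/2}$ in $L^2_{loc}([0,\infty);H^1)$. It also makes the curves equicontinuous in $d_2$. So, along a subsequence, $\rho^j_t\rightharpoonup\rho_t$ weakly in $L^1$ for every $t$. It follows that $\phi^j_t\to\phi_t:=V+W*\rho_t$ in $L^1$. Put $g=(\rho e^\phi)^{1/2}$ and
\[
\delta_j(t)=\|g^j_t-g_t\|_{L^2}+|\cF^j(\rho^j_t)-\cF(\rho_t)| .
\]
These functions are uniformly bounded. For fixed $t$, the embedding $H^1\subset L^r$ is compact for some $r>2$, so $\delta_j(t)\to0$ along every subsequence on which $\|g^j_t\|_{H^1}$ is bounded. By Chebyshev's inequality and dominated convergence, $\delta_j\to0$ in $L^1_{loc}$. Along a further subsequence, $\delta_j\to0$ almost everywhere.

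Thus, locally in time, $g^j\to g$ strongly in $L^2_tL^2_x$ and weakly in $L^2_tH^1_x$. The fluxes $2e^{-\phi^j}g^j\nabla g^j$ therefore converge to $2e^{-\phi}g\nabla g=2\,\Gamma\rho\;g_\rho\nabla g_\rho$ in distributions. Lower semicontinuity of the entropy and of the dissipation $4\iint|\nabla g|^2e^{-\phi}$ gives \eqref{eq-EDI} for $s=0$ and for every $s$ with $\delta_j(s)\to0$.
\end{proof}

\begin{thebibliography}{CGW}

\bibitem[AGS]{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[BBD]{BBD} R.~Bauerschmidt, T.~Bodineau and B.~Dagallier, \emph{A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems}, preprint, 2025.

\bibitem[BGL]{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

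\bibitem[BV]{BV} F.~Bolley and C.~Villani, \emph{Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities}, Ann. Fac. Sci. Toulouse Math. 14 (2005).

\bibitem[Car]{Car} T.~Carleman, \emph{Sur un th\'eor\`eme de Weierstrass}, Ark. Mat. Astr. Fys. 20B (1927).

\bibitem[CGW]{CGW} J.~A.~Carrillo, R.~S.~Gvalani and J.~Wu, \emph{An invariance principle for gradient flows in the space of probability measures}, arXiv:2010.00424.

\bibitem[CH]{CH} B.~Choi and P.-K.~Hung, \emph{Thom's gradient conjecture for nonlinear evolution equations}, arXiv:2405.17510.

\bibitem[Chi]{Chi} L.~Chizat, \emph{Mean-field Langevin dynamics: exponential convergence and annealing}, Trans. Mach. Learn. Res. (2022).

\bibitem[CJS]{CJS} B.~Choi, S.~Jeong and G.~Seo, \emph{Wasserstein--{\L}ojasiewicz inequalities and asymptotics of McKean--Vlasov equation}, arXiv:2511.23361.

\bibitem[CMV]{CMV} J.~A.~Carrillo, R.~J.~McCann and C.~Villani, \emph{Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass transportation estimates}, Rev. Mat. Iberoamericana 19 (2003).

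\bibitem[CS]{CS} B.~Choi and G.~Seo, \emph{Generic singularity formation in two-dimensional Keller--Segel systems}, arXiv:2611.14237.

\bibitem[DM]{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).

\bibitem[FIP]{FIP} E.~Feireisl, F.~Issard-Roch and H.~Petzeltov\'a, \emph{A non-smooth version of the {\L}ojasiewicz--Simon theorem with applications to non-local phase-field systems}, J. Differential Equations 199 (2004).

\bibitem[FLP]{FLP} E.~Feireisl, Ph.~Lauren\c{c}ot and H.~Petzeltov\'a, \emph{On convergence to equilibria for the Keller--Segel chemotaxis model}, J. Differential Equations 236 (2007).

\bibitem[FS]{FS} C.~Foias and J.-C.~Saut, \emph{Asymptotic behavior, as $t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear spectral manifolds}, Indiana Univ. Math. J. 33 (1984).

\bibitem[GG]{GG} H.~Gajewski and J.~A.~Griepentrog, \emph{A descent method for the free energy of multicomponent systems}, Discrete Contin. Dyn. Syst. 15 (2006).

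\bibitem[KMP]{KMP} K.~Kurdyka, T.~Mostowski and A.~Parusi\'nski, \emph{Proof of the gradient conjecture of R.~Thom}, Ann. of Math. 152 (2000).

\bibitem[Loj]{Loj} S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IHES notes, 1965.

\bibitem[LP]{LP} S.-O.~Londen and H.~Petzeltov\'a, \emph{Convergence of solutions of a non-local phase-field system}, Discrete Contin. Dyn. Syst. Ser. S 4 (2011).

\bibitem[Mon]{Mon} P.~Monmarch\'e, \emph{Equivalence between $N$-particle log-Sobolev inequalities and non-linear {\L}ojasiewicz inequalities for a class of mean field systems}, arXiv:2609.06574.

\bibitem[MR]{MR} P.~Monmarch\'e and J.~Reygner, \emph{Local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations with multiple stationary solutions}, arXiv:2404.15725.

\bibitem[NWS]{NWS} A.~Nitanda, D.~Wu and T.~Suzuki, \emph{Convex analysis of the mean field Langevin dynamics}, Proceedings of AISTATS, 2022.

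\bibitem[Sim]{Sim} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem[Tug]{Tug} J.~Tugaut, \emph{Convergence to the equilibria for self-stabilizing processes in double-well landscape}, Ann. Probab. 41 (2013).

\end{thebibliography}
\end{document}
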